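# The Large-Scale Stretch Factor of Delaunay Triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The worst-case stretch factor of the planar Delaunay triangulation lies between $1.5932$ and $1.5949$. Exact values are known only when the circle is replaced by one of a few polygons. We determine the exact stretch factor for pairs of points that are far apart compared with the holes between them. Let $P$ be any finite point set and let $s,t\in P$. If every point of the segment $[st]$ is within distance $R\le |st|/2$ of $P$, then the Delaunay triangulation has a path from $s$ to $t$ of length at most
$$\sqrt2\,|st|+O\big(R\log(|st|/R)\big).$$
The constant $\sqrt2$ is optimal, and nothing is assumed about $P$ away from the segment. In $\mathbb R^d$ the optimal constant is $\sqrt d$.

For the regular $k$-gon with $k$ even, and point sets that are dense around the segment, the optimal constant is $1/\sin(\frac\pi4-\frac\pi{2k})$. This one formula gives the known stretch factors of the square and the hexagon. No convex shape has a smaller constant than the circle.

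## 1 Introduction

This paper is about tight bounds on the length of shortest paths in Delaunay triangulations.

Two points of a finite set $P$ are adjacent in the Delaunay triangulation if some circle through both has no point of $P$ inside. The *stretch factor* is the largest ratio between the distance of two points along the edges and their Euclidean distance. Dobkin, Friedman and Supowit [DFS90] proved that it is bounded. Their bound was lowered by Keil and Gutwin [KG92], by Xia [Xia13], and recently, with computer assistance, to $1.5949$ by Mo, Cheng and Ding [MCD26]. The lower bound $\pi/2$ of Chew [Chew89] was raised to $1.5846$ in [BDLSV11] and to $1.5932$ in [XZ11].

Replacing the circle by another convex shape also gives a bounded stretch factor [BCCS10]. Exact values have been found one shape at a time. They include the equilateral triangle [Chew89], the square [BGHP15], rectangles [RSSW25] and the regular hexagon [DPT17]. Dennis, Perković and Türkoğlu [DPT17] observed that for the triangle, the square and the hexagon the worst case comes from one kind of example, which they call a gentle path construction. They also observed that the circle appears to behave differently.

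We identify the quantity that the values for the square and the hexagon measure, and we compute it for the circle. It is the *large-scale stretch factor*: the worst stretch of a pair $s,t$ when the holes of $P$ between $s$ and $t$ are small compared with $|st|$. Table 1 lists the results.

**Table 1.** Stretch factors. Tight values are bold. The last column is proved in this paper.

| Shape | Worst case | Large scale |
|---|---|---|
| square | $\mathbf{\sqrt{4+2\sqrt2}\approx2.61}$ [BGHP15] | $\mathbf{\sqrt{4+2\sqrt2}}$ |
| regular hexagon | $\mathbf 2$ [DPT17] | $\mathbf 2$ |
| regular octagon | | $\mathbf{1/\sin\frac{3\pi}{16}\approx1.80}$ |
| regular $k$-gon, $k$ even | | $\mathbf{1/\sin(\frac\pi4-\frac\pi{2k})}$ |
| circle | between $1.5932$ [XZ11] and $1.5949$ [MCD26] | $\mathbf{\sqrt2}$ |
| sphere in $\mathbb R^d$ | | $\mathbf{\sqrt d}$ |

For the circle we prove more. Only the holes that the segment $[st]$ itself passes through matter, and they add a term that is just logarithmic in $|st|$. The points may lie near a curve, on a fractal, or next to arbitrarily large empty regions. We do not determine the worst-case stretch factor for the circle. Our result shows that its excess over $\sqrt2$ requires the segment to cross a hole of size comparable to $|st|$.

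The proofs in [Xia13, DPT17, MCD26] stay inside the triangles that $[st]$ crosses, and no such proof can give our bound. To see this, place many copies of Chew's circle example in a row, each tangent to the next. The holes along the segment have bounded size, yet the crossed triangles only offer paths of stretch close to $\pi/2$. We average instead over many paths, most of which leave these triangles.

Each of our paths visits the Voronoi cells met by a curve from $s$ to $t$. Such paths were introduced in [DFS90]. Their average stretch is $4/\pi$ for Poisson points [BTZ00], and also for general mosaics when the direction is chosen at random [EN20]. Shortest paths on Poisson points are studied in [CD18]. In our setting both the points and the direction are adversarial. The constant $\sqrt2$ was previously known for triangulations without obtuse angles [DFG15, BBCKLV16]. Our summation over Voronoi cells is a weighted form of a standard identity of finite volume methods. Our lower bound is a periodic version of the constructions in [BGHP15] and of Bonichon's construction in [DPT17].

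Section 3 states three lemmas and derives the main theorems from them. The lemmas are proved in Sections 4, 5 and 6, and Section 7 lists what remains open.

## 2 Preliminaries

The *shape* $C$ is either the unit ball of $\mathbb R^d$, $d\ge2$, or a convex polygon in $\mathbb R^2$ with the origin in its interior. The letter $K$ denotes constants that depend only on $C$. A *homothet* is a set $z+aC$ with $a>0$. The points of the finite set $P$ are called *sites*. If $C$ is a polygon, we assume that no two sites lie on a line parallel to one of its sides.

A *Delaunay graph* $T$ is any graph on $P$ with the following two properties.

- If some homothet has $p$ and $q$ on its boundary and contains no other site, then $pq$ is an edge.
- If $pq$ is an edge, then some homothet has $p$ and $q$ on its boundary and no site in its interior.

This covers every way of triangulating degenerate faces. Edges have their Euclidean lengths, and $d_T$ is the shortest path distance.

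Let $r(z)$ be the Euclidean distance from a point $z$ to $P$. For distinct sites $s,t$, define
$$R(s,t)=\max_{z\in[st]}r(z),\qquad R^*(s,t)=\max_{z\in B(s,t)}r(z),$$
where $B(s,t)$ is the ball with diameter $[st]$. Then $0<R\le |st|/2$ and $R\le R^*\le|st|$. The *large-scale stretch factor* of $C$ is
$$\lambda(C)=\lim_{\varepsilon\to0}\ \sup\Big\{\frac{d_T(s,t)}{|st|}\ :\ R^*(s,t)\le\varepsilon|st|\Big\},$$
where the supremum is over all $P$, $T$, $s$ and $t$.

Let $\gamma(z)=\min\{a\ge0:z\in aC\}$. The *nearest site* $\nu(z)$ is the site $p$ that minimizes $\gamma(p-z)$. We put $\xi(z)=z-\nu(z)$. Since $\gamma$ is comparable to the Euclidean norm, $|\xi|\le Kr$. For the ball, $|\xi|=r$.

If $C$ is a polygon, write the line of its $i$-th side as $\{z:n_i\cdot z=1\}$. The *skew* $\delta(C)$ is the largest angle between $b-a$ and $n_j-n_i$, where $i\ne j$, the point $a$ is on side $i$, and $b\neq a$ is on side $j$. The skew of the ball is $0$.

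**Lemma 1.** *Every polygon has skew less than $\pi/2$. The regular $k$-gon centered at the origin has skew at most $\pi/k$.*

*Proof.* For fixed $i$ and $j$, the vector $b-a$ is a convex combination of the four vectors obtained by taking $a$ and $b$ to be endpoints of their sides. So it suffices to consider endpoints. We have $(b-a)\cdot(n_j-n_i)=(1-n_j\cdot a)+(1-n_i\cdot b)$. This is positive unless $a$ and $b$ both lie on both sides, which forces $a=b$. The first claim follows.

For the regular polygon, scale the circumradius to $1$. Choose the axes so that $n_j$ and $n_i$ have polar angles $\alpha$ and $-\alpha$, with $\pi/k\le\alpha\le\pi/2$. Then $n_j-n_i$ points straight up. The endpoints $b$ and $a$ have polar angles $\alpha_1=\alpha\pm\pi/k$ and $\alpha_2=-\alpha\pm\pi/k$. Their difference is $2\sin\frac{\alpha_1-\alpha_2}2\ge0$ times the unit vector with polar angle $\frac\pi2+\frac{\alpha_1+\alpha_2}2$, and $|\alpha_1+\alpha_2|/2\le\pi/k$. ∎

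**Lemma 2.** *There is a finite hyperplane arrangement such that the nearest site is unique and constant on each open cell. Call a facet a* wall *if it separates cells with different nearest sites $p$ and $q$. For such a wall let $e=q-p$, and let $n$ be the unit normal pointing into the cell of $q$. Then $pq$ is an edge of $T$, and the angle between $e$ and $n$ is at most $\delta(C)$.*

*Proof.* For the ball, take all the bisectors. The vectors $e$ and $n$ have the same direction. A generic point of the wall has exactly two nearest sites, so $pq$ is an edge.

For a polygon, take the lines through each site in the directions of the vertices of $C$. Add the lines $n_i\cdot(p-z)=n_j\cdot(q-z)$ for $i\ne j$ and $p\ne q$. On an open cell, all the functions $z\mapsto\gamma(p-z)$ are affine. No two of them agree at any point of the cell, by the choice of lines and our assumption on $P$.

Consider a wall. On the adjacent cell of $p$, write $\gamma(p-z)=n_i\cdot(p-z)$ and $\gamma(q-z)=n_j\cdot(q-z)$. The first function minus the second is negative on the cell and zero on the wall. Hence $n$ is a positive multiple of its gradient $n_j-n_i$, and $i\neq j$. For $z$ on the wall, $p-z$ and $q-z$ are the same positive multiple of points on sides $i$ and $j$. This gives the angle bound.

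Three sites that are all nearest to $z$ lie on three different sides of a homothet. The three corresponding vectors $n_i$ are vertices of the polar polygon, so they are not collinear, and the ties determine $z$. Thus only finitely many points of the wall have a third nearest site, and $pq$ is an edge. ∎

The last lemma of this section is the lower bound. Its first part holds for every planar convex body, with Delaunay graphs and $\lambda$ defined as above.

**Lemma 3.**

*(a) Let $C$ be a planar convex body. Suppose that its two supporting lines of direction $\tau$ touch it only at the points $a$ and $b$. Let $\theta\in(0,\pi/2]$ be the angle between $\tau$ and the line $ab$. Then $\lambda(C)\ge1/\sin(\theta/2)$.*

*(b) The ball of $\mathbb R^d$ has $\lambda\ge\sqrt d$.*

*Proof.* (a) Draw equally spaced lines of direction $\tau$, with the same spacing as the two supporting lines. Put points on each line at a small spacing $\eta$. Move each point generically by at most $\eta^2$, and call the resulting set $Q$. There is a constant $D$, independent of $\eta$, such that every disk of radius $D$ and every homothet of diameter at least $D$ has a point of $Q$ in its interior. Call two points of $Q$ *admissible* if they lie on the boundary of a homothet with no point of $Q$ inside.

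We claim that, as $\eta\to0$, the directions of admissible pairs converge uniformly to $\pm\tau$ or $\pm(b-a)$. This is clear for two points from the same line. Otherwise, take any sequence of pairs from different lines with $\eta\to0$. After translations that preserve the family of lines, a subsequence of their homothets converges. The limit meets two of the lines and its interior meets none. So it is a translate of $C$ between consecutive lines, and the pairs converge to the corresponding translates of $a$ and $b$. This proves the claim.

Let $v$ be a unit vector that makes the angle $(\pi-\theta)/2$ with both $\tau$ and the line $ab$. By the claim, the difference $e$ of any admissible pair satisfies
$$|e\cdot v|\le(\sin(\theta/2)+o(1))\,|e|.\tag{1}$$

Put $\sigma_0=1/\sin(\theta/2)$. Fix $s\in Q$, and let $t$ be a point of $Q$ closest to $s+\Lambda v$, where $\Lambda$ is large. Let $P$ consist of the points of $Q$ within distance $\sigma_0(\Lambda+D)+2D$ of $s$. Then $R^*(s,t)\le D$.

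Consider a path from $s$ to $t$ of length at most $\sigma_0|st|$, and the empty homothet of one of its edges. This homothet has diameter less than $D$. Otherwise we could shrink it toward an endpoint of the edge until its diameter is $D$, and find a site inside. So every edge of the path is admissible. By (1), the path has length at least $(\Lambda-D)/(\sin(\theta/2)+o(1))$. Let $\Lambda\to\infty$ and then $\eta\to0$.

(b) Let $Q=\mathbb Z\times\eta\mathbb Z\times\dots\times\eta^{d-1}\mathbb Z$. Nearest points in $Q$ are found by rounding each coordinate. So two points on an empty sphere differ by at most one step in each coordinate, and their direction is within $O(\eta)$ of a coordinate axis. For $v=(1,\dots,1)/\sqrt d$ we get $|e\cdot v|\le(1/\sqrt d+O(\eta))|e|$. Conclude as in (a). A small enough perturbation creates no new pair on an empty sphere of diameter at most $D$, so the example can be put in general position. ∎

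## 3 Main result

Fix distinct sites $s,t$ and put $L=|st|$. Write points as $z=(x,y)$ with $x\in\mathbb R$ and $y\in\mathbb R^{d-1}$. Choose the coordinates so that $s=(0,0)$ and $t=(L,0)$.

### 3.1 Technical lemma

**Definition 4.** A *width function* is a smooth function $h$ on $[0,L]$ that is positive on $(0,L)$, vanishes at $0$ and $L$ with nonzero derivative, and satisfies $|h'|\le1$.

Let $\varphi(w)=c\,(1-|w|^2)_+^3$ on $\mathbb R^{d-1}$, with $c$ chosen so that $\int\varphi=1$. Draw $w$ at random with density $\varphi$, and consider the curve $x\mapsto(x,h(x)w)$ from $s$ to $t$. On the slab $0<x<L$, these curves have density $\rho$, velocity $V$ and flow $J$ given by
$$\rho=h^{1-d}\varphi(y/h),\qquad V=\Big(1,\frac{h'}{h}\,y\Big),\qquad J=\rho V.$$
We have $\int\rho\,dy=1$ for each $x$. Also $\partial_x\rho=-\frac{h'}h\operatorname{div}_y(\rho y)$, which says that $\operatorname{div}J=0$.

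The nearest sites along a curve form a walk in $T$. The technical lemma bounds the expected length of this walk by an integral in which the edges no longer appear. For a matrix field $A$, let $\operatorname{div}A$ be the vector of the divergences of its rows.

**Lemma 5 (The Technical Lemma).** *Let $A$ be a $C^1$ field of symmetric matrices on the slab. Suppose that $A$ vanishes where $|y|\ge h(x)$, and that $h^{d-1}|A|$ and $h^d|\nabla A|$ are bounded. Suppose also that on every wall*
$$|e|\,|n\cdot J|\le e\cdot An.\tag{2}$$
*Then*
$$d_T(s,t)\le\int\operatorname{tr}A\,dz+\int\xi\cdot\operatorname{div}A\,dz,$$
*where both integrals are over the slab.*

The first integral will produce the tight constant. The second is an error term that depends on the holes of $P$.

### 3.2 The Segment Lemma

For the ball, $\xi$ is the gradient of $r^2/2$. We use this, together with a random choice of width, to make the main contribution of the holes away from the segment have a favorable sign. Write $r_0(x)=r(x,0)$.

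**Lemma 6 (The Segment Lemma).** *Let $C$ be the ball, and let $W$ be a width function with $r_0\le3W$. Then*
$$d_T(s,t)\le\sqrt d\,L+K\int_0^L\Big(W'^2+W|W''|+\frac{r_0^2}{W^2}\Big)dx.$$

### 3.3 The Polygon Lemma

For a polygon, an edge need not be perpendicular to its wall. The next lemma gives the cost of this.

**Lemma 7 (The Polygon Lemma).** *Let $C$ be a polygon with skew at most $\delta<\pi/2$, and put $\sigma=1/\sin(\frac\pi4-\frac\delta2)$. Let $W$ be a width function with $W|W''|\le4$, and let $r^*(x)=\max_{|y|\le W(x)}r(x,y)$. Then*
$$d_T(s,t)\le\sigma L+K\int_0^L\Big(W'^2+\frac{r^*}W\Big)dx,$$
*where $K$ depends only on $C$ and $\delta$.*

### 3.4 The main result

**Theorem 8.** *Let $P\subset\mathbb R^d$ be finite, and let $T$ be a Euclidean Delaunay graph of $P$. For all distinct $s,t\in P$, with $R=R(s,t)$,*
$$d_T(s,t)\le\sqrt d\,|st|+K\,R\ln\frac{|st|}R,$$
*where $K$ depends only on $d$. The large-scale stretch factor of the ball is exactly $\sqrt d$. In particular, that of the circle is exactly $\sqrt2$.*

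**Theorem 9.** *Let $C$ be a convex polygon with skew $\delta$. For all distinct $s,t\in P$, with $R^*=R^*(s,t)$,*
$$d_T(s,t)\le\frac{|st|}{\sin(\frac\pi4-\frac\delta2)}+K\,(R^*)^{2/3}|st|^{1/3}.$$
*For even $k\ge4$, the large-scale stretch factor of the regular $k$-gon is exactly $1/\sin(\frac\pi4-\frac\pi{2k})$. Every planar convex body has large-scale stretch factor at least $\sqrt2$.*

Both proofs use the following width function.

**Lemma 10.** *Let $0<S\le L$ and $\beta\in\{\frac13,\frac12\}$. Put*
$$\mu=\frac{x(L-x)}L,\qquad u=\frac\mu S,\qquad W=\frac{\mu}{(1+u)^{\beta}}.$$
*Then $W$ is a width function, the region $|y|\le W(x)$ lies in $B(s,t)$, and*
$$W'^2\le(1+u)^{-2\beta},\qquad W|W''|\le4(1+u)^{-2\beta},\qquad\frac{\min\{S,x,L-x\}}W\le3(1+u)^{\beta-1}.$$

*Proof.* We have $W=S\,\omega(u)$ with $\omega(u)=u(1+u)^{-\beta}$. Differentiation gives
$$0<\omega'\le(1+u)^{-\beta},\qquad|\omega''|=\frac{2\beta+\beta(1-\beta)u}{(1+u)^{\beta+2}}\le(1+u)^{-\beta-1}.$$
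Since $|\mu'|\le1$, the first inequality follows, and $W$ is a width function. Since $|\mu''|=2/L$ and $W\le S(1+u)^{1-\beta}$,
$$W|W''|\le(1+u)^{-2\beta}\Big(1+\frac{2S(1+u)}L\Big).$$
Now $S(1+u)=S+\mu\le5L/4$, which gives the second inequality.

For the third, use $\min\{x,L-x\}\le2\mu$ and $\min\{1,2u\}\le3u/(1+u)$. Finally, $W\le\mu\le\sqrt{x(L-x)}$, so the region lies in $B(s,t)$. ∎

*Proof of Theorem 8.* Apply Lemma 10 with $S=R$ and $\beta=\frac12$. Because $s$ and $t$ are sites, $r_0\le\min\{R,x,L-x\}$. Hence $r_0\le3W$, and the integrand in (Segment) Lemma 6 is at most $14/(1+u)$. Since $\mu\ge x/2$ on $[0,L/2]$ and $L\ge2R$,
$$\int_0^L\frac{dx}{1+u}\le2\int_0^{L/2}\frac{dx}{1+x/(2R)}=4R\ln\Big(1+\frac L{4R}\Big)\le4R\ln\frac LR.$$
This proves the inequality. As $R\le R^*$, it gives $\lambda\le\sqrt d$. Lemma 3(b) gives equality. ∎

*Proof of Theorem 9.* Apply Lemma 10 with $S=R^*$ and $\beta=\frac13$. A point with $|y|\le W(x)$ lies in $B(s,t)$ and is within distance $2\min\{x,L-x\}$ of $s$ or $t$. So $r^*\le2\min\{R^*,x,L-x\}$, and the integrand in (Polygon) Lemma 7 is at most $7(1+u)^{-2/3}$. Moreover,
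$$\int_0^L(1+u)^{-2/3}dx\le2\int_0^{L/2}\Big(\frac x{2R^*}\Big)^{-2/3}dx\le8\,(R^*)^{2/3}L^{1/3}.$$
This proves the inequality.

Let $C$ be the regular $k$-gon with $k$ even. Lemma 1 gives the upper bound on $\lambda(C)$. For the lower bound, let the direction $\tau$ in Lemma 3(a) approach that of a side without being parallel to it. Then $a$ and $b$ are opposite vertices, one of them an endpoint of that side, and $\theta\to\frac\pi2-\frac\pi k$.

Finally, the boundary of any convex body has at most countably many maximal segments. So Lemma 3(a) applies to some $\tau$, and $\theta\le\pi/2$ gives $\lambda\ge\sqrt2$. ∎

Theorem 8 needs no density away from the segment. It therefore extends to arbitrary curves, with no smoothness assumption.

**Corollary 11.** *Let $\Gamma$ be a curve of finite length $\Lambda$ from $s$ to $t$ in $\mathbb R^d$, and let $\eta>0$. There is an $\varepsilon>0$ with the following property. If a finite set $P$ contains $s$ and $t$, and every point of $\Gamma$ is within distance $\varepsilon$ of $P$, then every Euclidean Delaunay graph $T$ of $P$ satisfies $d_T(s,t)\le\sqrt d\,\Lambda+\eta$.*

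*Proof.* Cut $\Gamma$ into $M$ arcs of length $\ell=\Lambda/M$, with chords of lengths $c_i$. Then $\sum c_i\to\Lambda$ as $M\to\infty$. The $i$-th arc lies in the ellipsoid of major axis $\ell$ whose foci are the ends of the arc. Its orthogonal projection to the line of the chord covers the chord. So every point of the chord is within $\frac12\sqrt{\ell^2-c_i^2}$ of the arc.

Choose sites $p_0=s,p_1,\dots,p_M=t$ within $\varepsilon$ of the division points. Let $L_i=|p_{i-1}p_i|$ and $R_i=R(p_{i-1},p_i)$, ignoring indices with $L_i=0$. Then $\sum L_i\le\Lambda+2M\varepsilon$. By the Cauchy–Schwarz inequality,
$$Z:=\sum R_i\le2M\varepsilon+\tfrac12\sqrt{2\Lambda\big(\Lambda-\textstyle\sum c_i\big)}.$$
Theorem 8 and the concavity of the logarithm give
$$d_T(s,t)\le\sqrt d\sum L_i+KZ\ln\frac{\sum L_i}Z.$$
Choose $M$ large and then $\varepsilon$ small. ∎

## 4 Proof of (Technical) Lemma 5

Choose $\varepsilon>0$ so small that, in the region $|y|\le h(x)$, the unique nearest site is $s$ when $x\le\varepsilon$ and $t$ when $x\ge L-\varepsilon$. We work in the part $\Omega_\varepsilon=\{\varepsilon<x<L-\varepsilon\}$ of the slab.

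The curve with parameter $w$ is a fiber of the smooth map $\pi(x,y)=y/h(x)$. On a facet $F$ of the arrangement of Lemma 2, with unit normal $n$, the Jacobian of $\pi$ is $h^{1-d}|n\cdot V|$. By the area formula, the expected number of points of $F\cap\Omega_\varepsilon$ on the random curve is
$$\int_{F\cap\Omega_\varepsilon}|n\cdot J|<\infty.$$
The faces of dimension at most $d-2$ are mapped by $\pi$ to a set of measure zero. So, almost surely, the curve avoids these faces in $\Omega_\varepsilon$ and meets the facets in finitely many points.

Along such a curve the nearest site changes only at walls. By Lemma 2, each change follows an edge of $T$. We obtain a walk from $s$ to $t$. Taking its expected length and using (2),
$$d_T(s,t)\le\sum_{\text{walls }F}\int_{F\cap\Omega_\varepsilon}|e|\,|n\cdot J|\le\sum_{\text{walls }F}\int_{F\cap\Omega_\varepsilon}e\cdot An.\tag{3}$$

On a cell with nearest site $p$ we have $\xi=z-p$. Since $A$ is symmetric,
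$$\operatorname{div}(A\xi)=\operatorname{tr}A+\xi\cdot\operatorname{div}A$$
on that cell. Apply the divergence theorem to the intersection of each cell with $\Omega_\varepsilon$, and add the results. Facets that are not walls contribute nothing. A wall between $p$ and $q$ contributes the integral of
$$(z-p)\cdot An-(z-q)\cdot An=e\cdot An.$$

It remains to consider the hyperplanes $x=\varepsilon$ and $x=L-\varepsilon$. On the support of $A$ we have $|\xi|=O(h)$, because $s$ and $t$ are sites and $h$ has nonzero derivative at both ends. Also $\int|A|\,dy=O(1)$. So these two hyperplanes contribute $O(\varepsilon)$. The right-hand side of (3) is therefore
$$\int_{\Omega_\varepsilon}\big(\operatorname{tr}A+\xi\cdot\operatorname{div}A\big)\,dz+O(\varepsilon).$$
The bounds on $A$ and $\nabla A$ make both terms absolutely integrable over the slab. Let $\varepsilon\to0$. ∎

## 5 Proof of (Segment) Lemma 6

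Put $m=r^2/2$. This function is nonnegative and locally Lipschitz, and $\nabla m=\xi$ almost everywhere. Fix $a\in(0,1]$ and use the width function $h=aW$. We will average over $a$ at the end. In the region $|y|\le h$,
$$|\xi|=r\le r_0+W\le4W.\tag{4}$$

**The matrix field.** Let
$$A=\rho\Big(\frac1{2\sqrt d}\,I+\frac{\sqrt d}2\,VV^{\mathsf T}\Big).$$
It has the support and growth required in Lemma 5. On a wall we have $e=|e|n$, so the inequality between the arithmetic and geometric means gives
$$e\cdot An=|e|\,\rho\Big(\frac1{2\sqrt d}+\frac{\sqrt d}2(n\cdot V)^2\Big)\ge|e|\,\rho\,|n\cdot V|.$$
This is (2). On the support of $\rho$ we have $|V|^2\le1+h'^2$, so
$$\int\operatorname{tr}A\,dz\le\sqrt d\,L+\frac{\sqrt d}2\int_0^LW'^2\,dx.\tag{5}$$

Since $\operatorname{div}J=0$, we have $\operatorname{div}(\rho VV^{\mathsf T})=\rho\,(V\cdot\nabla)V$. The vector $(V\cdot\nabla)V$ is the acceleration of the curve through the point, which is $(0,h''y/h)$. Hence, by (4),
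$$\int\xi\cdot\operatorname{div}A\,dz\le\frac1{2\sqrt d}\int\nabla m\cdot\nabla\rho\,dz+2\sqrt d\int_0^LW|W''|\,dx.\tag{6}$$
We split $\nabla m\cdot\nabla\rho$ into a longitudinal and a transverse term.

**The longitudinal term.** Integration by parts in $x$ gives
$$\int\partial_xm\,\partial_x\rho\,dz=-\int m\,\partial_x^2\rho\,dz.$$
There are no boundary terms, because $\int m\,|\partial_x\rho|\,dy=O(h)$ tends to $0$ at both ends. Regard $\rho$ as a function of $h$ and $y$. By scaling, $\int|\partial_h\rho|\,dy\le K/h$ and $\int|\partial_h^2\rho|\,dy\le K/h^2$. Therefore
$$\int|\partial_x^2\rho|\,dy\le K\Big(\frac{h'^2}{h^2}+\frac{|h''|}h\Big)=K\Big(\frac{W'^2}{W^2}+\frac{|W''|}W\Big).$$
By (4) we have $m\le8W^2$ on the support of $\rho$. So, uniformly in $a$,
$$\int\partial_xm\,\partial_x\rho\,dz\le K\int_0^L\big(W'^2+W|W''|\big)\,dx.\tag{7}$$

**The transverse term.** We have $\nabla\varphi(w)=-\kappa(w)\,w$, where $\kappa(w)=6c\,(1-|w|^2)_+^2\ge0$. For $b\ge0$, define
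$$M(x,b)=\int\kappa(w)\,m(x,bw)\,dw.$$
This function is nonnegative and locally Lipschitz in $b$, and $M(x,0)=\frac12r_0(x)^2\int\kappa$. Substituting $y=hw$, we get
$$\int\nabla_ym\cdot\nabla_y\rho\,dy=-\frac1h\int\kappa(w)\,w\cdot\nabla_ym(x,hw)\,dw=-\frac{\partial_bM(x,aW)}{aW}.$$

Now choose $a\in(0,1]$ at random with density $2a$. The average of the last expression is
$$-\frac2W\int_0^1\partial_bM(x,aW)\,da=\frac{2\big(M(x,0)-M(x,W)\big)}{W^2}\le\frac{r_0(x)^2}{W^2}\int\kappa.\tag{8}$$
We dropped the term $M(x,W)\ge0$, which is the only one that involves holes away from the segment. By (4), $|\partial_bM|\le KW$ for $b\le W$, so the integrations over $a$ and $x$ may be exchanged.

Lemma 5 holds for every $a$. Average it over $a$ and apply (5), (6), (7) and (8). This gives the claimed bound. ∎

## 6 Proof of (Polygon) Lemma 7

The inequality between the arithmetic and geometric means has to be replaced by one that allows $e$ and $n$ to have different directions. For a unit vector $v\in\mathbb R^2$, let
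$$B(v)=\frac\sigma2\,I+\frac1{2\sigma}\big(2vv^{\mathsf T}-I\big).$$
The matrix $2vv^{\mathsf T}-I$ is the reflection in the line of $v$, so $\operatorname{tr}B(v)=\sigma$.

**Lemma 12.** *If $f$ and $n$ are unit vectors at an angle of at most $\delta$, then $|n\cdot v|\le f\cdot B(v)\,n$.*

*Proof.* Measure polar angles from $v$. Put $\alpha=\frac\pi4-\frac\delta2\in(0,\frac\pi4]$, so that $\sigma=1/\sin\alpha$ and $\cos\delta=\sin2\alpha$. Write the polar angle of $n$ as $\alpha+\psi$, with $\psi$ arbitrary.

Suppose first that $f$ has polar angle $\alpha+\psi+\delta$. The two polar angles then sum to $\frac\pi2+2\psi$, and
$$f\cdot B(v)\,n=\frac\sigma2\cos\delta+\frac1{2\sigma}\cos\Big(\frac\pi2+2\psi\Big)=\cos\alpha-\sin\alpha\sin\psi\cos\psi.$$
Subtracting $n\cdot v=\cos(\alpha+\psi)$ leaves
$$(1-\cos\psi)(\cos\alpha+\sin\alpha\sin\psi),$$
which is nonnegative because $\cos\alpha\ge\sin\alpha$. The same argument applied to $-f$ and $-n$ shows that $f\cdot B(v)\,n\ge-n\cdot v$.

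Reflection in the line of $v$ gives the case where $f$ is $n$ rotated by $-\delta$. Since $\delta<\pi/2$, any other $f$ is a nonnegative combination of these two extreme unit vectors. By the triangle inequality, its coefficients sum to at least $1$. The lemma follows by linearity. ∎

To prove Lemma 7, take $h=W$ and
$$A=|J|\,B\big(V/|V|\big).$$
Lemmas 2 and 12 give condition (2).

The field has the form $A=W^{-1}\Phi(y/W,W')$. Here $\Phi$ is a $C^1$ function that depends only on $\sigma$ and vanishes when its first argument has absolute value at least $1$. Since $|W'|\le1$ and $W|W''|\le4$, the chain rule gives $|A|\le K/W$ and $|\nabla A|\le K/W^2$. So Lemma 5 applies. Its first integral is
$$\int\operatorname{tr}A\,dz=\sigma\int\rho\,|V|\,dz\le\sigma L+\frac\sigma2\int_0^LW'^2\,dx.$$
Each cross-section of the support of $A$ has length $2W$, and $|\xi|\le Kr^*$ on it. Hence the second integral satisfies
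$$\int\xi\cdot\operatorname{div}A\,dz\le K\int_0^L\frac{r^*}W\,dx.$$
Adding the two bounds proves the lemma. ∎

## 7 Conclusion

Stretch in a Delaunay triangulation has two sources. The first is present at every scale. For the circle and for the regular polygons with an even number of sides, it is determined by the angle between an edge and its Voronoi wall. The second comes from holes that are large compared with the distance between the endpoints.

For the square and the hexagon, Theorem 9 together with [BGHP15, DPT17] shows that the first source alone attains the worst case. As $k$ grows, its value decreases to $\sqrt2$, which is well below the lower bound $1.5932$ for the circle. By Theorem 8, there is an absolute constant $c_0>0$ such that any planar pair $s,t$ with stretch at least $3/2$ has a point of $[st]$ at distance at least $c_0|st|$ from every site. This gives a precise form to the difference between the circle and the polygons that was noted in [DPT17].

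Several questions remain open.

- The worst-case stretch factor of the circle is still not known exactly. We also do not know whether that of the regular octagon equals its large-scale value $1/\sin\frac{3\pi}{16}$.
- For the regular $k$-gon with $k$ odd, Lemma 3 and Theorem 9 only give
$$1/\sin\big(\tfrac\pi4-\tfrac\pi{4k}\big)\le\lambda\le1/\sin\big(\tfrac\pi4-\tfrac\pi{2k}\big).$$
- We do not know whether the logarithm in Theorem 8 is necessary, or whether $R^*$ can be replaced by $R$ in Theorem 9.
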